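\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Wave-front sets are not equidimensional]{Wave-front sets for $p$-adic groups are not equidimensional, and are locally arbitrary}
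\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the maximal geometric nilpotent orbits in the local character expansion of an irreducible representation of a $p$-adic reductive group can have different dimensions. For unitary and symplectic groups we then prove that every set of pairwise incomparable partitions occurs among these orbits, after a common partition is added to its members. The number of maximal orbits and the differences of their dimensions can be prescribed. The representations are cuspidal, with complex or mod-$\ell$ coefficients, and $p$ is any odd prime.
\end{abstract}

\maketitle

\tableofcontents

\section{Geometric wave-front sets}

Let $F$ be a finite extension of $\Q_p$ with $p$ odd. Write $\fo$ for its ring of integers, $\varpi$ for a uniformizer, $\Fq$ for the residue field, and $\val$ for the valuation on $\bar F$ with $\val(\varpi)=1$. Let $G$ be the group of $F$-points of a connected reductive group, with Lie algebra $\fg$. Let $C$ be either $\C$ or $\overline{\mathbb{F}}_\ell$ with $\ell\neq p$.

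An irreducible admissible $C$-representation $\pi$ of $G$ has a local character expansion: for test functions $\Phi$ supported near the identity,
\begin{equation}\label{eq:LCE}
\Theta^\dag_\pi(\Phi)=\sum_{\cO}c_\cO(\pi)\,\mu_\cO(\widehat{\Phi\circ\exp}),
\end{equation}
where $\cO$ runs over the nilpotent $G$-orbits in $\fg^*$. For $C=\C$ the left side is the usual character, and \eqref{eq:LCE} is due to Howe and Harish-Chandra \cite{HC99}. For $C=\overline{\mathbb{F}}_\ell$ it is due to Tsai \cite[\S1]{Tsa25}. In that case $\Theta^\dag_\pi$ is the lifted character, whose restriction to an open pro-$p$ subgroup is the character of the lift to characteristic $0$ of the restriction of $\pi$. We embed the coefficient field of the lifts in $\C$.

\begin{definition}
Consider the nilpotent orbits over $\bar F$ that contain some $\cO$ with $c_\cO(\pi)\neq0$. The {\bf geometric wave-front set} $\WF(\pi)$ consists of those which are maximal for the Zariski closure order.
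\end{definition}

For unitary and symplectic groups we label geometric orbits by partitions. Put
\[
d_j(\lambda)=\lambda_{j+1}+\lambda_{j+2}+\cdots.
\]
The closure order is the dominance order: $\lambda\le\mu$ if and only if $d_j(\lambda)\ge d_j(\mu)$ for all $j$. Partitions are added part by part, and $2\lambda=\lambda+\lambda$. For a partition $\lambda$ of $n$, the orbit $\lambda$ of a unitary group in $n$ variables and the orbit $2\lambda$ of $\Sp_{2n}$ have dimensions
\begin{equation}\label{eq:dim}
n^2-n-2\sum_{j\ge1}d_j(\lambda)\qquad\text{and}\qquad 2n^2-2\sum_{j\ge1}d_j(\lambda)
\end{equation}
respectively \cite[Chapter 6]{CM93}. Here is our first result.

\begin{theorem}\label{thm:impure}
Let $E/F$ be the unramified quadratic extension and let $k\ge1$. Some unitary group in $4k+2$ variables attached to $E/F$ has an irreducible cuspidal $C$-representation $\pi$ with
\[
\WF(\pi)=\{(3k+1,\,k,\,1),\ (2k+1,\,2k+1)\}.
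\]
The dimensions of these two orbits differ by $2(k-1)$. For $k=2$ they are $82$ and $80$.
\end{theorem}

The analogue of $\WF(\pi)$ is a single orbit for real groups, by Joseph's irreducibility theorem \cite{Jos85}, and for finite reductive groups in large characteristic, by Lusztig \cite{Lus92}. The same was long expected for $p$-adic groups, following M\oe glin and Waldspurger \cite{MW87}. Tsai \cite{Tsa24} disproved this with the orbits $(5,1,1)$ and $(4,3)$ of a ramified $\mathrm{U}_7$. The pair $(4,1,1)$, $(3,3)$, which is our case $k=1$, appears in \cite{Tsa23b}. In both examples the two orbits have the same dimension. The $\Sp_4$ example of \cite{Tsa23a} concerns a different phenomenon, namely a rational orbit that is maximal for the analytic closure order but not for the Zariski one.

This left open the natural substitute for irreducibility, modelled on Gabber's equidimensionality theorem for associated varieties: that all members of $\WF(\pi)$ have one dimension. That dimension would be twice the degree of the polynomial that counts vectors fixed by congruence subgroups \cite[\S3]{Tsa25}. Theorem \ref{thm:impure} shows that this fails for every $F$ as above, so the failure is not an effect of small $p$. To our knowledge it is the first such example.

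Our main theorem says that, locally on the nilpotent cone, the maximal orbits can be in any relative position.

\begin{theorem}\label{thm:main}
Let $\cS$ be a non-empty set of pairwise incomparable partitions of $m\ge1$, each with at most $r$ parts, where $r\ge3$. There exist a partition $\nu$ with $r-1$ parts and an irreducible cuspidal $C$-representation $\pi$ of a quasi-split ramified unitary group over $F$ in $n=|\nu|+m$ variables with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The members of $\WF(\pi)$ that dominate $\nu+(1^m)$ are exactly the partitions $\nu+\lambda$ with $\lambda\in\cS$.
\item If $r=3$ and some member of $\cS$ has at most two parts, then $\WF(\pi)=\{\nu+\lambda\mid\lambda\in\cS\}$.
\end{enumerate}
The same holds for $\Sp_{2n}(F)$, with $\nu+(1^m)$ and $\nu+\lambda$ replaced by their doubles.
\end{theorem}

The orbits dominating $\nu+(1^m)$ form a Zariski open subset of the nilpotent cone. The sets $\cS$ correspond to the non-empty closed invariant subsets of the nilpotent cone of $\mathfrak{gl}_m$. Thus the irreducible components of any such subset are reproduced by a wave-front set on a Zariski open set.

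\begin{corollary}\label{cor:dim}
Let $e_1,\dots,e_s$ be any integers. For some $n$ and $D$, the group $\Sp_{2n}(F)$ has an irreducible cuspidal $C$-representation $\pi$ such that $\WF(\pi)$ has exactly $s$ members, whose dimensions in decreasing lexicographic order of the partitions are $D-2e_1,\dots,D-2e_s$. The same holds for quasi-split ramified unitary groups.
\end{corollary}

\begin{proof}
Take $L>\max|e_i-e_j|$, and put $a_i=a+iL+e_i$ and $b_i=(s-i)L$. For $m\gg a\gg0$ the triples $(m-a_i,\,a_i-b_i,\,b_i)$ are partitions, with $d_1=a_i$ and $d_2=b_i$. They are pairwise incomparable because $a_i$ increases and $b_i$ decreases. The last one has two parts, and $a_i+b_i=a+sL+e_i$. Apply Theorem \ref{thm:main}(ii) and \eqref{eq:dim}.
\end{proof}

In particular the lexicographically largest orbit can have the smallest dimension. These statements are compatible with the upper bounds for $\WF(\pi)$ studied in \cite{AC26}. For $C=\C$ they translate into statements about generalized Whittaker models by \cite{MW87,Den26}.

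The proofs have three steps. In \S\ref{sec:cone} we realize the asymptotic cone of a small neighborhood of an elliptic element as the wave-front set of a cuspidal representation. In \S\ref{sec:sturm} we describe such cones by sequences of polynomials subject to norm conditions. In \S\S\ref{sec:impure}--\ref{sec:main} we construct elements for which these conditions have only the solutions we want.

\section{Cuspidal representations and asymptotic cones}\label{sec:cone}

From now on $G$ is the isometry group of a space $(V,\langle\,,\rangle)$ of one of two kinds.
\begin{enumerate}
\item[(U)] $E/F$ is a quadratic extension, $V$ is a non-degenerate Hermitian $E$-space, and $\fs$ is the space of self-adjoint operators on $V$.
\item[(Sp)] $E=F$, $V$ is a symplectic space, and $\fs=\fg$.
\end{enumerate}
The form is linear in its first variable. In case (U), multiplication by a non-zero element of $E$ of trace zero identifies $\fs$ with $\fg$. In both cases the trace form then identifies $\fs$ with $\fg^*$, and we write $Y(Z)$ for the pairing.

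\begin{definition}
Let $e\in\fs$ be nilpotent. Let $\varphi$ be the cocharacter of an $\mathfrak{sl}_2$-triple through $e$, so that $e$ has weight $2$, and let $\fs_{\le1}$ be the sum of the weight spaces of weight at most $1$. Put
\[
D(e)=\Ad(G)(e+\fs_{\le1}).
\]
An element of $D(e)$ is said to {\bf degenerate} to $e$, and also to the Jordan type of $e$.
\end{definition}

Every self-dual filtration of $V$ is split by a cocharacter of $G$. Hence $X\in\fs$ degenerates to the partition $\lambda$ if and only if there is an increasing filtration $(V_i)$ of $V$ such that
\begin{equation}\label{eq:filt}
V_i^\perp=V_{-i-1},\qquad XV_i\subset V_{i+2},\qquad X^i:\gr_{-i}V\xrightarrow{\ \sim\ }\gr_iV\quad(i\ge0),
\end{equation}
and the operator of degree $2$ induced on $\gr V$ has Jordan type $\lambda$.

\begin{lemma}\label{lem:open}
The set $D(e)$ is open and stable under $(F^\times)^2$. If $X\in D(e)$, then suitable conjugates of $\varpi^{2M}X$ tend to $e$ as $M\to\infty$. If $e'$ lies in the closure of $\Ad(G)e$, then $D(e)\subset D(e')$.
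\end{lemma}

\begin{proof}
For $z\in F^\times$ the operator $z^2\Ad(\varphi(z))^{-1}$ preserves $e+\fs_{\le1}$, and contracts it to $e$ as $z\to0$. This gives the stability and the second assertion. Since $[\fg,e]+\fs_{\le1}=\fs$, the set $D(e)$ contains a neighborhood of $e$, and it is therefore open by the contraction. Finally $D(e')$ is then an invariant open set containing $e$. It thus contains $\varpi^{2M}X$ for $X\in D(e)$ and $M$ large.
\end{proof}

We call $X\in\fs$ elliptic if it is regular semisimple with compact centralizer. For large $p$, statements like the next one are part of Murnaghan--Kirillov theory \cite{KM03}, and they underlie \cite{Tsa24,Tsa23b}. We need it for all odd $p$ and for mod-$\ell$ coefficients, so we give a proof.

\begin{proposition}\label{prop:cone}
Let $X\in\fs$ be elliptic. There are arbitrarily small open compact neighborhoods $\Omega$ of $X$ for which there is an irreducible cuspidal $C$-representation $\pi$ with the following property. A nilpotent $e$ lies in the closure of an orbit $\cO$ with $c_\cO(\pi)\ne0$ if and only if some element of $\Omega$ degenerates to $e$.

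In particular $\WF(\pi)$ is the set of maximal partitions to which elements of $\Omega$ degenerate.
\end{proposition}

\begin{proof}
Let $T$ be the centralizer of $X$, with Lie algebra $\ft$. Choose a $T$-stable lattice in $V$, and let $L\subset\fg$ consist of the elements preserving it. For $a,b\ge 2$ put $T_a=\exp(p^a(L\cap\ft))$ and $K_b=\exp(p^bL)$. Fix a large $a$. The compact set $T\setminus T_a$ contains no unipotent element. So we can fix $b\ge a$ such that no element of it has characteristic polynomial congruent to $(x-1)^{\dim V}$ modulo $p^b$. Put
\[
L_0=p^a(L\cap\ft)+p^bL,\qquad J_0=\exp(L_0)=T_aK_b,\qquad J=TK_b.
\]
Then $J_0$ is a normal pro-$p$ subgroup of $J$, and $[L_0,L_0]\subset p^aL_0$. Multiplying an element of $T$ by an element of $K_b$ does not change its characteristic polynomial modulo $p^b$. Hence
\begin{equation}\label{eq:small}
K_b\cap gJg^{-1}\subset gJ_0g^{-1}\qquad\text{for all }g\in G.
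\end{equation}

Let $\cU_0$ be a neighborhood of $X$ in $\fs^T$ that consists of regular elements and is disjoint from its translates by the non-trivial elements of $N_G(T)/T$. Then $\cU=\Ad(K_b)\cU_0$ is a neighborhood of $X$ in $\fs$, and
\begin{equation}\label{eq:intertwine}
\Ad(g)\cU\cap\cU\neq\emptyset\implies g\in J.
\end{equation}
Let $\psi$ be the additive character used in \eqref{eq:LCE}, and let $L_0^\perp\subset\fs$ be the annihilator of $L_0$ with respect to $\psi$. Take $N$ so large that $\Omega=X+\varpi^{2N}L_0^\perp$ lies in $\cU$. Put $Y_0=\varpi^{-2N}X$ and $\Omega'=Y_0+L_0^\perp=\varpi^{-2N}\Omega$.

By Howe's Kirillov theory (\cite[Theorem 1.1]{How77}, see also \cite{BS08}), a positive multiple of
\begin{equation}\label{eq:Kirillov}
\exp Z\longmapsto\int_{J_0}\psi\big((\Ad(j)Y_0)(Z)\big)\,dj
\end{equation}
is an irreducible character of $J_0$. As $J_0$ is pro-$p$, it defines an irreducible $C$-representation $\rho_0$, which is normalized by $J$. Suppose $g\in G$ intertwines $\rho_0$. Taking the inner product of characters on $\exp(L_0\cap\Ad(g)L_0)$, we find $j,j'\in J_0$ with
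\[
\Ad(j)Y_0-\Ad(gj')Y_0\in L_0^\perp+\Ad(g)L_0^\perp.
\]
So $\Ad(j)\Omega'$ meets $\Ad(gj')\Omega'$, and $g\in J$ by \eqref{eq:intertwine}.

Let $\rho$ be an irreducible $C$-representation of $J$ containing $\rho_0$, and let $\pi$ be its compact induction to $G$. By Mackey's formula the $\rho_0$-isotypic part of $\pi$ is $\rho$. A non-zero subrepresentation of $\pi$ maps onto $\rho$ by evaluation at $1$. It therefore has a non-zero $\rho_0$-isotypic part, contains $\rho$, and equals $\pi$. Thus $\pi$ is irreducible. It is admissible \cite[II.2.8]{Vig96}, and cuspidal because it is compactly induced from a compact group.

By Mackey's formula and \eqref{eq:small}, $\pi|_{K_b}$ is a direct sum of representations induced from the groups $K_b\cap gJ_0g^{-1}$. The inducing representations are restrictions of conjugates of $\rho|_{J_0}$, which is a multiple of $\rho_0$. Their lifted characters are thus given by \eqref{eq:Kirillov}. Frobenius' formula and Fourier inversion yield, for $\Phi$ supported in $K_b$,
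\begin{equation}\label{eq:char}
\Theta_\pi^\dag(\Phi)=c\int_G\int_{\Omega'}\widehat{\Phi\circ\exp}\,(\Ad(g)Y)\,dY\,dg
\end{equation}
with a constant $c>0$. The integrand has compact support, since $\Omega'$ is a compact set of elliptic elements.

Let $e$ be nilpotent and let $\Lambda\subset\fs$ be a lattice. For $M$ large, choose $\Phi$ so that $\widehat{\Phi\circ\exp}$ is the indicator function of $\varpi^{-2M}(e+\Lambda)$. Both \eqref{eq:LCE} and \eqref{eq:char} apply to it.

Suppose first that $e$ is not in the closure of any $\cO$ with $c_\cO(\pi)\ne0$. For small $\Lambda$, \eqref{eq:LCE} gives $\Theta_\pi^\dag(\Phi)=0$. If an element of $\Omega$ degenerated to $e$, then \eqref{eq:char} would be positive for large $M$ by Lemma \ref{lem:open}. So no element does.

Suppose next that $e\in\cO$, where $\cO$ is maximal for the analytic closure order among the orbits with non-zero coefficient. Take $\Lambda$ so small that $e+\Lambda$ lies in $D(e)$ and meets no other such orbit. Then \eqref{eq:LCE} gives $\Theta^\dag_\pi(\Phi)\neq0$, and \eqref{eq:char} shows that $\Omega$ meets $D(e)$. The last assertion of Lemma \ref{lem:open} extends this to every $e$ in the closure of $\cO$.
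\end{proof}

In case (Sp) we only have to consider even partitions. This is a Lie algebra version of results in \cite{Moe96,GGS21}.

\begin{lemma}\label{lem:even}
In case (Sp), let $\lambda$ be maximal among the partitions to which an elliptic $X$ degenerates. Then all parts of $\lambda$ are even.
\end{lemma}

\begin{proof}
Let $X\in D(e)$ with $e$ of type $\lambda$. Let $S$ be the Slodowy slice at $e$, and let $\Sigma$ be the closed set of $G$-conjugates of $X$ in $S$. The operators $z^2\Ad(\varphi(z))^{-1}$ preserve $S$ and contract it to $e$, and $\Ad(G)S$ contains a neighborhood of $e$. So $\Sigma\neq\emptyset$.

Suppose $\Sigma$ is unbounded. Contract an unbounded sequence of $\Sigma$ into a fixed compact subset of $S\setminus\{e\}$. A limit point $e'$ is nilpotent, and $X\in D(e')$ because $D(e')$ is a neighborhood of $e'$. The Jordan type of a nilpotent element of $S\setminus\{e\}$ strictly dominates $\lambda$, which is a contradiction.

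Hence $\Sigma$ is compact. A split torus centralizing the $\mathfrak{sl}_2$-triple preserves $\Sigma$, so it has bounded orbits on $\Sigma$ and fixes it pointwise. As $X$ is elliptic, this torus is trivial. An odd part of $\lambda$ would contribute a non-trivial symplectic factor to the centralizer of the triple.
\end{proof}

\section{Sturm sequences}\label{sec:sturm}

We remove one row of a partition at a time. The step is the Lie algebra counterpart of the Bessel and Fourier--Jacobi descents used by Jiang, Liu and Zhang \cite{JLZ22}. Iterating it is the classical continued fraction expansion of a resolvent, with norm classes in the place of Sturm's signs.

Put $A=E[x]$. In case (U) give $A$ the involution $a\mapsto\bar a$ that conjugates coefficients. In case (Sp) give it the involution $x\mapsto-x$. The fixed ring $B$ is $F[x]$ or $F[x^2]$ respectively. For $X\in\fs$ we have $\langle a(X)v,w\rangle=\langle v,\bar a(X)w\rangle$, and $\det(x-X)\in B$. Define the rational function
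\[
R_X(v,w)=\langle(x-X)^{-1}v,w\rangle=\sum_{j\ge0}\langle X^jv,w\rangle\,x^{-j-1}.
\]
It satisfies $R_X(w,v)=\overline{R_X(v,w)}$ and $R_X(a(X)v,w)\equiv a\,R_X(v,w)$ modulo $A$.

For $f,g\in B$, we say that $g$ is a {\bf norm modulo} $f$ if $g\equiv u\bar u$ for a unit $u$ of $A/fA$. For coprime $f,g\in B$, let $\cV(g/f)$ be the space $A/fA$ with the following structure. The form $\langle a,b\rangle$ is the coefficient of $x^{-1}$ in the expansion of $a\bar bg/f$ at infinity, and the operator $X$ is multiplication by $x$. This is a space of kind (U) or (Sp), with $X\in\fs$ and $R_X(1,1)\equiv g/f$ modulo $A$. We record three facts.
\begin{itemize}
\item If $v\in V$ and $R_X(v,v)\equiv g/f$ with $f,g$ coprime and $\deg f=\dim V$, then $v$ is a cyclic vector and $(V,X)\cong\cV(g/f)$.
\item If $gg'$ is a norm modulo $f$, then $\cV(g/f)\cong\cV(g'/f)$.
\item If $\deg g<\deg f$, then every $X'\in\fs$ close to the operator of $\cV(g/f)$ is isomorphic to the operator of some $\cV(g'/f')$, with $\deg f'=\deg f$ and with $f',g'$ close to $f,g$. This follows by computing $R_{X'}(1,1)$.
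\end{itemize}

We say that $v\in V$ has {\bf order} $s$ if $\langle X^jv,v\rangle=0$ for $j<s-1$ and $c:=\langle X^{s-1}v,v\rangle\neq0$. Then $c\in F^\times$, and $s$ is even in case (Sp). The span $U$ of $v,Xv,\dots,X^{s-1}v$ is non-degenerate, because its Gram matrix is anti-triangular. Put $W=U^\perp$. The $(W,W)$-block $Y$ of $X$ is called the {\bf compression} of $X$ along $v$.

Let $P$ be the monic polynomial of degree $s$ for which $w_0=P(X)v$ lies in $W$. The block of $X$ from $U$ to $W$ kills $v,\dots,X^{s-2}v$ and sends $X^{s-1}v$ to $w_0$. Pairing with the vectors $X^jv$ gives the other off-diagonal block:
\begin{equation}\label{eq:block}
Xw'=Yw'+c^{-1}\langle w',w_0\rangle\,v\qquad(w'\in W).
\end{equation}
Put $P^*(x)=P(x)-c^{-1}R_Y(w_0,w_0)$. Taking a Schur complement gives $\det(x-X)=P^*(x)\det(x-Y)$. Formula \eqref{eq:block} also gives
\[
(x-X)\Big((x-Y)^{-1}w_0+\frac{P(x)-P(X)}{x-X}\,v\Big)=P^*(x)\,v,
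\]
so that $R_X(v,v)=c/P^*(x)$. With $w=c^{-1}w_0$ we obtain
\begin{equation}\label{eq:cf}
R_X(v,v)=c\,\frac{\det(x-Y)}{\det(x-X)},\qquad R_Y(w,w)\equiv-\frac1{R_X(v,v)}\pmod A.
\end{equation}

\begin{lemma}\label{lem:step}
Let $\lambda$ be a partition of $\dim V$, with even parts in case (Sp). Then $X$ degenerates to $\lambda$ if and only if there is a vector of order $\lambda_1$ along which the compression degenerates to $(\lambda_2,\lambda_3,\dots)$.
\end{lemma}

\begin{proof}
Put $s=\lambda_1$. Suppose $v$ is such a vector. Filter $U$ by placing $X^jv$ in degree $2j+1-s$, and give $W$ a filtration as in \eqref{eq:filt} for $Y$. Since $\lambda_2\le s$, the degrees occurring in $W$ lie between $1-s$ and $s-1$. So the off-diagonal blocks of $X$ do not raise degrees. The direct sum of the two filtrations therefore satisfies \eqref{eq:filt}, with Jordan type $\lambda$.

Conversely, take a filtration as in \eqref{eq:filt}, and let $e$ be the operator induced on $\gr V$. On the lowest step $V_{1-s}$ the form $\langle X^{s-1}\cdot,\cdot\rangle$ is non-degenerate. It is Hermitian in case (U), and symmetric in case (Sp) because $s$ is even. Choose an anisotropic vector $v$ for it. Then $v$ has order $s$.

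We have $X^jv\in V_{2j+1-s}$, and by anti-triangularity the corresponding vector of the dual basis of $U$ lies in $V_{s-1-2j}$. So the orthogonal projection to $U$ preserves the filtration. Hence $\gr V$ is the orthogonal sum of $\gr U$ and $\gr W$, and $\gr U$ is a Jordan block of $e$ of size $s$. The filtration induced on $W$ satisfies \eqref{eq:filt} for $Y$, with the remaining Jordan blocks.
\end{proof}

\begin{proposition}\label{prop:sturm}
Let $X$ be the operator of $\cV(-f_{-1}/f_0)$. Let $\lambda$ be a partition of $\deg f_0$ with $r$ parts, all even in case (Sp).
\begin{enumerate}[label=(\roman*)]
\item Suppose there are non-zero $f_1,\dots,f_r\in B$ with $\deg f_j=d_j(\lambda)$ such that $-f_{j-1}f_{j+1}$ is a norm modulo $f_j$ for $0\le j<r$. Then $X$ degenerates to $\lambda$.
\item Suppose $X$ degenerates to $\lambda$. Then there are non-zero $f_1,\dots,f_r\in B$ with $\deg f_j=d_j(\lambda)$ such that, for $0\le j<r$, the polynomial $-f_{j-1}f_{j+1}$ is a norm modulo every $Q\in B$ that is irreducible in $A$, divides $f_j$ exactly once, and does not divide $f_{j-1}f_{j+1}$.
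\end{enumerate}
\end{proposition}

\begin{proof}
(i) We have $\cV(-f_{-1}/f_0)\cong\cV(f_1/f_0)$. In the latter space the vector $1$ has order $\lambda_1$, and by \eqref{eq:cf} the compression along it is $\cV(-f_0/f_1)$. Apply Lemma \ref{lem:step} and induction on $r$.

(ii) Lemma \ref{lem:step} gives operators $X_0=X,X_1,\dots$, where $X_{j+1}$ is the compression of $X_j$ along a vector $v_j$ of order $\lambda_{j+1}$. Put $f_{j+1}=f_jR_{X_j}(v_j,v_j)$. By \eqref{eq:cf}, $f_j$ is a non-zero scalar multiple of $\det(x-X_j)$, and there is a vector $u_j$ with $R_{X_j}(u_j,u_j)\equiv-f_{j-1}/f_j$ modulo $A$.

For $Q$ as in the statement, the $Q$-primary part of the space of $X_j$ is a line over the field $A/QA$. The pairing $f_jR_{X_j}(\cdot,\cdot)$ modulo $Q$ factors through this line, and is a Hermitian form on it. Both $f_{j+1}$ and $-f_{j-1}$ are non-zero values of this form on the diagonal. Their product is therefore a norm.
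\end{proof}

\section{Orbits of different dimensions}\label{sec:impure}

\begin{proof}[Proof of Theorem \ref{thm:impure}]
We are in case (U) with $E/F$ unramified. Let $Q\in\fo[x]$ be monic, with irreducible reduction of odd degree. Then $Q$ is irreducible in $A$, and $g\in B$ is a norm modulo $Q$ exactly when $g$ has even valuation at a root of $Q$.

Choose a monic $h\in\fo[x]$ of degree $k$ whose reduction $\tilde h$ is square-free, is prime to $x$, and has only irreducible factors of odd degree. One can use one factor if $k$ is odd and two factors if $k$ is even. Choose a monic $P\in\fo[x]$ of degree $2k+1$ with irreducible reduction. Put
\[
f_0=x\,h\,(h-\varpi)\,P,\qquad\delta=(x-\varpi)(h+\varpi),
\]
and let $X$ be the operator of $\cV(\delta/f_0)$. Then $A/f_0A$ is a product of fields, each stable under the involution, so $X$ is elliptic. The polynomial $\delta$ has valuation $0$ at the roots of $P$. It has valuation $1$ at the other roots of $f_0$, which we call the \emph{special} roots.

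Proposition \ref{prop:sturm}(i), with $f_{-1}=-\delta$, applies to the two sequences
\[
(f_1,f_2,f_3)=(\delta,\ x,\ \varpi)\qquad\text{and}\qquad(f_1,f_2)=(\varpi(P+\varpi),\ \varpi).
\]
For the first, $f_0x$ has valuation $2$ at every root of $\delta$, and $\varpi\delta$ has valuation $2$ at $0$. For the second, $\delta f_1$ has valuation $2$ at every root of $f_0$, and $\varpi f_0$ has valuation $2$ at the roots of $P+\varpi$. So $X$ degenerates to $(3k+1,k,1)$ and to $(2k+1,2k+1)$.

Take a small $\Omega$ as in Proposition \ref{prop:cone}. It remains to show that if $X'\in\Omega$ degenerates to $\mu$, then $\mu$ is dominated by one of these two partitions. This is clear if $d_1(\mu)\ge2k+1$. So assume $d_1(\mu)\le2k$. We must show that $d_1(\mu)\ge k+1$ and $d_2(\mu)\ge1$.

Write $f_0,\delta$ for the slightly perturbed polynomials attached to $X'$. The fields generated by the roots of $f_0$, the reductions of these roots, and the valuations of $\delta$ at them are as before. Let $f_1$ be as in Proposition \ref{prop:sturm}(ii), and write $f_1=\varpi^af_1^0$ with $f_1^0\in\fo[x]$ primitive. Since $\deg f_1\le2k$, the polynomial $f_1^0$ is a unit at the roots of the factor of degree $2k+1$. The norm condition there shows that $a$ is even. At each special root, $f_1^0$ then either vanishes or has odd valuation. Hence $x\tilde h$ divides the reduction of $f_1^0$, and $d_1(\mu)\ge k+1$.

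Now suppose that $\mu$ has two parts. By Lemma \ref{lem:step} there is a vector $v$ of order $\mu_1$ whose compression $Y$ has a vector $v_1$ of order $\dim W$. This $v_1$ is cyclic for $Y$, so cyclic vectors are dense in $W$. Changing $w_0$ in the two off-diagonal blocks of $X'$ gives another element of $\fs$, for which $v$ has the same order and the same compression. Since $\Omega$ is open, we may thus assume that $w_0$ is cyclic for $Y$.

Put $f_1=f_0R_{X'}(v,v)$ and $f_2=f_1R_Y(v_1,v_1)$. Then $f_2$ is a constant. Both $w$ and $v_1$ are cyclic, so \eqref{eq:cf} shows that $-f_0f_2$ is a norm modulo $f_1$. In particular $f_0$ and $f_1$ are coprime, so $v$ is cyclic and $\delta f_1$ is a norm modulo $f_0$. As above, $f_1^0$ has odd valuation at every special root.

Let $\tilde Q$ be an irreducible factor of $x\tilde h$. Let $f_{0,Q}$ and $f_{1,Q}$ be the monic factors of $f_0$ and $f_1$ formed by the integral roots that reduce to roots of $\tilde Q$. Computing their resultant in two ways gives
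\[
\sum_{f_{1,Q}(y)=0}\val f_0(y)=\sum_{f_{0,Q}(\xi)=0}\val f_1^0(\xi)\equiv\deg f_{0,Q}\pmod 2,
\]
where roots are counted with multiplicity. On the other hand, the product of the values of $-f_0f_2$ at the roots of $f_{1,Q}$ is a norm from $E$, so it has even valuation. Therefore
\[
\deg f_{0,Q}\equiv\val(f_2)\cdot\deg f_{1,Q}\pmod2.
\]
For $\tilde Q=x$ the left side is $1$, so $\val(f_2)$ is odd. For $\tilde Q$ dividing $\tilde h$ the left side is $2\deg\tilde Q$, so $\deg f_{1,Q}$ is even. It is also a positive multiple of the odd number $\deg\tilde Q$, so it is at least $2\deg\tilde Q$. Summing over $\tilde Q$ gives $\deg f_1\ge2k+1$, a contradiction.

The dimensions follow from \eqref{eq:dim}.
\end{proof}

\section{Prescribed wave-front sets}\label{sec:main}

We treat the two families of groups together. In case (U) take $E=F(\sqrt\varpi)$ and put $t=x$, $\tau=1$, $\kappa=1$. In case (Sp) put $t=x^2/\varpi$, $\tau=t$, $\kappa=2$. In both cases
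\[
B=F[t],\qquad A=B[\sqrt{\varpi\tau}\,].
\]
In this section degrees are taken in $t$, and a {\bf prime} is a monic irreducible polynomial in $\Fq[t]$.

Write a non-zero $f\in B$ as $\varpi^af^0$ with $f^0\in\fo[t]$ primitive, and let $\tilde f\in\Fq[t]$ be the reduction of $f^0$. Put
\[
[f]=(-\tau)^a\tilde f\ \in\ \Fq(t)^\times/(\Fq(t)^\times)^2.
\]
This class is multiplicative in $f$. Let $Q\in\fo[t]$ be monic, and suppose that $\tilde Q$ is a prime different from $t$ which does not divide $\tilde f$. Then $A/QA$ is a ramified quadratic extension of the unramified field $B/QB$, and $-\varpi\tau$ is a norm from it. As $p$ is odd, we get
\begin{equation}\label{eq:symbol}
f\text{ is a norm modulo }Q\iff\leg{[f]}{\tilde Q}=1,
\end{equation}
where the bracket is the quadratic residue symbol. For $N\ge1$, let $\Gamma_N$ be the finite group of square classes generated by the constants and the primes of degree at most $N$.

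\begin{proof}[Proof of Theorem \ref{thm:main}]
We construct one sequence as in Proposition \ref{prop:sturm}(i) for each $\lambda\in\cS$, working upwards from the last term. Each term has so many prime factors that it determines the square class of the next one. All the sequences share the same first term.

\smallskip
\emph{Step 1: the lower terms.} We choose integers $N_{r-1}=0$ and $N_{r-2},\dots,N_1$, and write $M_j=N_j+m$. Put $g_{\lambda,r}=1$. Let $g_{\lambda,r-1}$ be $1$ if $\lambda_r=0$, and otherwise a prime of degree $\lambda_r$ different from $t$. For $j=r-2,\dots,1$ in turn, we choose $N_j\ge2M_{j+1}$ and monic square-free polynomials $g_{\lambda,j}\in\Fq[t]$ of degree $N_j+d_j(\lambda)$, pairwise coprime as $\lambda$ varies, such that:
\begin{enumerate}[label=(\alph*)]
\item every prime factor of $g_{\lambda,j}$ has degree greater than $M_{j+1}$;
\item no non-trivial element of $\Gamma_{M_{j+1}}$ is a square modulo all prime factors of $g_{\lambda,j}$;
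\item $-g_{\lambda,j}\,g_{\lambda,j+2}$ is a non-zero square modulo each prime factor of $g_{\lambda,j+1}$.
\end{enumerate}
By quadratic reciprocity, (c) prescribes the symbols $\leg{Q}{g_{\lambda,j}}$ for the primes $Q$ dividing $g_{\lambda,j+1}$. So Lemma \ref{lem:primes} with $\Delta=1$, applied to one $\lambda$ after another, provides these polynomials once $N_j$ is large.

\smallskip
\emph{Step 2: the first term.} We look for a monic square-free $g_0\in\Fq[t]$ of large odd degree $n$ such that
\begin{equation}\label{eq:top}
-g_0\,g_{\lambda,2}\text{ is a non-zero square modulo each prime factor of }g_{\lambda,1}\quad(\lambda\in\cS).
\end{equation}
The $g_{\lambda,1}$ are pairwise coprime. So by reciprocity there is a character $\chi$ of $\Gamma_{M_1}$, non-trivial on the constants, such that \eqref{eq:top} holds whenever $n$ is odd and $\leg{\cdot}{g_0}=\chi$.

Choose $c_\lambda\in\Fq^\times$ with $\chi(c_\lambda g_{\lambda,1})=1$. Multiply $g_{\lambda,j}$ by $c_\lambda$ for all odd $j$, and keep the notation. This preserves (a), (b), (c) and \eqref{eq:top}. Let $\Delta\subset\Gamma_{M_1}$ be generated by the products $g_{\lambda,1}g_{\lambda',1}$ with $\lambda,\lambda'\in\cS$. Then $\chi$ is trivial on $\Delta$. Lemma \ref{lem:primes} gives $g_0$, of odd degree $n\ge2M_1+m$, which satisfies \eqref{eq:top} and the following:
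\begin{enumerate}
\item[(d)] every prime factor of $g_0$ has degree greater than $M_1$, and an element of $\Gamma_{M_1}$ is a square modulo all these factors if and only if it lies in $\Delta$.
\end{enumerate}
Put $g_{\lambda,0}=g_0$, $N_0=n-m$, and $\nu_j=N_{j-1}-N_j$ for $1\le j\le r-1$. Then $\nu$ is a partition, and
\[
\deg g_{\lambda,j}=N_j+d_j(\lambda)=d_j(\nu+\lambda)\qquad(0\le j\le r-1).
\]

\smallskip
\emph{Step 3: the element.} Lift $g_0$ to a monic $f_0\in\fo[t]$, and each $g_{\lambda,j}$ with $j\ge1$ to a polynomial $f_{\lambda,j}\in\fo[t]$ of the same degree. Fix $\lambda^0\in\cS$, put $f_{-1}=-f_{\lambda^0,1}$, and let $X$ be the operator of $\cV(-f_{-1}/f_0)$. The algebra $A/f_0A$ is a product of fields, each stable under the involution, so $X$ is elliptic. The group $G$ is $\Sp_{2n}(F)$ or a unitary group in $n$ variables. The latter is quasi-split because $n$ is odd.

By \eqref{eq:symbol}, conditions (d), \eqref{eq:top} and (c) show that $f_{\lambda,1},f_{\lambda,2},\dots$, stopped at the first constant, satisfies the hypothesis of Proposition \ref{prop:sturm}(i). Hence $X$ degenerates to $\kappa(\nu+\lambda)$ for every $\lambda\in\cS$.

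\smallskip
\emph{Step 4: the upper bound.} Let $X'$ be close to $X$, and suppose it degenerates to $\kappa\mu$, where
\begin{equation}\label{eq:box}
d_j(\mu)\le M_j\qquad(1\le j\le r-2).
\end{equation}
We claim that $\mu\le\nu+\lambda$ for some $\lambda\in\cS$.

Write $f_{-1},f_0$ for the polynomials attached to $X'$. They are congruent to the previous ones modulo $\varpi$. Let $f_1,f_2,\dots$ be given by Proposition \ref{prop:sturm}(ii), so that $\deg f_j=d_j(\mu)$.

No prime factor of $g_0$ divides $\tilde f_1$ or $\tilde f_{-1}$, for degree reasons. So \eqref{eq:symbol} and (d) show that $[f_1]\in g_{\lambda^0,1}\Delta$. That is, $[f_1]$ is the product of an odd number of distinct $g_{\lambda,1}$. These are square-free, pairwise coprime and prime to $t$, so their product divides $\tilde f_1$. As $3N_1>M_1$, there is only one of them. Thus $[f_1]=g_{\lambda,1}$ for some $\lambda\in\cS$. Of course also $[f_0]=g_{\lambda,0}$.

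Let $1\le j\le r-2$, and assume $[f_i]=g_{\lambda,i}$ for $0\le i\le j$. By \eqref{eq:box}, for these $i$ we have
\[
\tilde f_i=g_{\lambda,i}h_i\qquad\text{with}\qquad\deg h_i\le m.
\]
In particular $f_j$ is not constant, so $f_{j+1}$ is defined. Assume that $\deg f_{j+1}\le M_{j+1}$. By \eqref{eq:box} this is automatic unless $j=r-2$.

Let $\tilde Q$ be a prime factor of $g_{\lambda,j}$. We have
\[
m\le M_{j+1}<\deg\tilde Q\le M_j.
\]
So $\tilde Q$ divides none of $h_{j-1}$, $h_j$, $\tilde f_{j+1}$. By (a) or (d) it does not divide $g_{\lambda,j-1}$ either. It is thus a simple factor of $\tilde f_j$ that is prime to $\tilde f_{j-1}\tilde f_{j+1}$. By Hensel's lemma it lifts to a monic factor $Q$ of $f_j$ to which Proposition \ref{prop:sturm}(ii) applies. By \eqref{eq:symbol}, the class $-g_{\lambda,j-1}[f_{j+1}]$ is a square modulo $\tilde Q$.

By (c), or by \eqref{eq:top} if $j=1$, so is $-g_{\lambda,j-1}g_{\lambda,j+1}$. Hence the element $[f_{j+1}]g_{\lambda,j+1}$ of $\Gamma_{M_{j+1}}$ is a square modulo every prime factor of $g_{\lambda,j}$. By (b) we conclude that $[f_{j+1}]=g_{\lambda,j+1}$.

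By induction, $g_{\lambda,j}$ divides $\tilde f_j$ for all $j\le r-2$, and also for $j=r-1$ unless $\deg f_{r-1}>M_{r-1}=m$. In either case
\[
d_j(\mu)=\deg f_j\ge\deg g_{\lambda,j}=d_j(\nu+\lambda)\qquad(1\le j\le r-1).
\]
Since $d_j(\nu+\lambda)=0$ for $j\ge r$, the claim follows.

\smallskip
\emph{Step 5: conclusion.} Take $\pi$ from Proposition \ref{prop:cone}, with $\Omega$ consisting of elliptic elements and small enough for Step 4. By Lemma \ref{lem:even}, every member of $\WF(\pi)$ has the form $\kappa\mu$.

If $\mu\ge\nu+(1^m)$, then \eqref{eq:box} holds, so $\mu\le\nu+\lambda$ for some $\lambda\in\cS$. By Step 3 and maximality, $\mu=\nu+\lambda$. Conversely, by Step 3 each $\kappa(\nu+\lambda)$ is dominated by some $\kappa\mu\in\WF(\pi)$. Then $\mu\ge\nu+(1^m)$, so $\mu=\nu+\lambda'$ for some $\lambda'\in\cS$ with $\lambda'\ge\lambda$. The members of $\cS$ are incomparable, so $\lambda'=\lambda$. This proves (i).

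For (ii), let $r=3$ and let $\lambda\in\cS$ have at most two parts. Then $\nu+\lambda$ has two parts, and $d_1(\nu+\lambda)\le M_1$. So it dominates every $\mu$ that violates \eqref{eq:box}. Hence every member of $\WF(\pi)$ is dominated by, and therefore equal to, some $\kappa(\nu+\lambda')$ with $\lambda'\in\cS$.
\end{proof}

We close with what is not proved here. Outside the situation of Theorem \ref{thm:main}(ii), the representation may have further maximal orbits that do not dominate $\nu+(1^m)$, and we do not know whether they can be avoided. The rank in Theorem \ref{thm:main} is very large and depends on $q$, whereas the rank in Theorem \ref{thm:impure} does not depend on $F$. We have not treated $p=2$, fields of positive characteristic, or orthogonal and exceptional groups. It would also be interesting to know the smallest group for which equidimensionality fails.

\appendix
\section{Polynomials with prescribed quadratic residues}

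Keep the notation $\Gamma_N$ of \S\ref{sec:main}, and let $\eta\in\Fq^\times$ be a non-square. A prime $P$ of degree greater than $N$ defines the character $\chi_P=\leg{\cdot}{P}$ of $\Gamma_N$. It satisfies $\chi_P(\eta)=(-1)^{\deg P}$.

We use two classical facts \cite[Chapters 3 and 4]{Ros02}. The first is quadratic reciprocity: for coprime monic $f,g\in\Fq[t]$,
\[
\leg fg\leg gf=(-1)^{\frac{q-1}2\deg f\deg g}.
\]
The second is Dirichlet's theorem in the following form: the number of primes of degree $d$ in a fixed invertible residue class tends to infinity with $d$.

\begin{lemma}\label{lem:primes}
Fix $N\ge1$ and $h\ge0$, and put $\gamma=\dim_{\mathbb{F}_2}\Gamma_N$. The following holds for all sufficiently large $d$. Let $\Delta\subset\Gamma_N$ be a subgroup, let $\chi$ be a character of $\Gamma_N/\Delta$ with $\chi(\eta)=(-1)^d$, and let a set of at most $h$ primes be given. Then there is a monic square-free $g$ of degree $d$ such that:
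\begin{enumerate}[label=(\roman*)]
\item $g$ has at most $\gamma+1$ prime factors, all of degree greater than $N$ and outside the given set;
\item $\prod_{P\mid g}\chi_P=\chi$ and $\bigcap_{P\mid g}\ker\chi_P=\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix the parity of $\deg P$. By reciprocity and the Chinese remainder theorem, any values of $\chi_P$ on the primes of degree at most $N$ can be imposed by a congruence condition on $P$. By Dirichlet's theorem there is therefore $d_0>N$ with the following property. Every character $\chi'$ of $\Gamma_N$ equals $\chi_P$ for more than $h+\gamma$ primes $P$ of each degree $d'\ge d_0$ with $(-1)^{d'}=\chi'(\eta)$.

Realize a basis of the character group of $\Gamma_N/\Delta$ by primes $P_1,\dots,P_i$ of degree $d_0$ or $d_0+1$ outside the given set. Put $\chi'=\chi\chi_{P_1}\cdots\chi_{P_i}$ and $d'=d-\sum_j\deg P_j$. Then $\chi'(\eta)=(-1)^{d'}$, and $d'\ge d_0$ as soon as $d\ge d_0+\gamma(d_0+1)$. Choose a prime $P$ of degree $d'$ with $\chi_P=\chi'$, outside the given set and different from the $P_j$. Since $\chi'$ is trivial on $\Delta$, the polynomial $g=PP_1\cdots P_i$ has the required properties.
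\end{proof}

\begin{thebibliography}{Tsa23b}

\bibitem[AC26]{AC26} H. Atobe and D. Ciubotaru, \emph{Endoscopic transfer and the wavefront upper bound conjecture}, arXiv:2602.22504.

\bibitem[BS08]{BS08} M. Boyarchenko and M. Sabitova, \emph{The orbit method for profinite groups and a $p$-adic analogue of Brown's theorem}, Israel J. Math. \textbf{165} (2008).

\bibitem[CM93]{CM93} D. Collingwood and W. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[Den26]{Den26} T. Deng, \emph{Generalized Whittaker models and rational orbit closures for reductive groups}, arXiv:2611.37361.

\bibitem[GGS21]{GGS21} R. Gomez, D. Gourevitch and S. Sahi, \emph{Whittaker supports for representations of reductive groups}, Ann. Inst. Fourier \textbf{71} (2021).

\bibitem[HC99]{HC99} Harish-Chandra, \emph{Admissible invariant distributions on reductive $p$-adic groups}, notes by S. DeBacker and P. Sally, University Lecture Series 16, Amer. Math. Soc., 1999.

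\bibitem[How77]{How77} R. Howe, \emph{Kirillov theory for compact $p$-adic groups}, Pacific J. Math. \textbf{73} (1977).

\bibitem[JLZ22]{JLZ22} D. Jiang, D. Liu and L. Zhang, \emph{Arithmetic wavefront sets and generic $L$-packets}, preprint, 2022.

\bibitem[Jos85]{Jos85} A. Joseph, \emph{On the associated variety of a primitive ideal}, J. Algebra \textbf{93} (1985).

\bibitem[KM03]{KM03} J.-L. Kim and F. Murnaghan, \emph{Character expansions and unrefined minimal $K$-types}, Amer. J. Math. \textbf{125} (2003).

\bibitem[Lus92]{Lus92} G. Lusztig, \emph{A unipotent support for irreducible representations}, Adv. Math. \textbf{94} (1992).

\bibitem[M\oe96]{Moe96} C. M\oe glin, \emph{Front d'onde des repr\'esentations des groupes classiques $p$-adiques}, Amer. J. Math. \textbf{118} (1996).

\bibitem[MW87]{MW87} C. M\oe glin and J.-L. Waldspurger, \emph{Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques}, Math. Z. \textbf{196} (1987).

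\bibitem[Ros02]{Ros02} M. Rosen, \emph{Number theory in function fields}, Graduate Texts in Mathematics 210, Springer, 2002.

\bibitem[Tsa23a]{Tsa23a} C.-C. Tsai, \emph{On two definitions of wave-front sets for $p$-adic groups}, preprint, 2023.

\bibitem[Tsa23b]{Tsa23b} C.-C. Tsai, \emph{Wave-front sets for $p$-adic Lie algebras}, preprint, 2023.

\bibitem[Tsa24]{Tsa24} C.-C. Tsai, \emph{Geometric wave-front set may not be a singleton}, J. Amer. Math. Soc. \textbf{37} (2024).

\bibitem[Tsa25]{Tsa25} C.-C. Tsai, \emph{Local characters of mod-$\ell$ representations of a $p$-adic reductive group}, arXiv:2510.20509.

\bibitem[Vig96]{Vig96} M.-F. Vign\'eras, \emph{Repr\'esentations $\ell$-modulaires d'un groupe r\'eductif $p$-adique avec $\ell\neq p$}, Progress in Mathematics 137, Birkh\"auser, 1996.

\end{thebibliography}

\end{document}
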